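\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}

\begin{document}

\title{A characterization of the ball via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Diederich, Forn\ae ss and Wold, which recognizes the ball among
bounded domains with $\mathcal C^2$ boundary by the rate at which the squeezing function tends to one.
A single application of the Schwarz lemma replaces all use of invariant distances.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\mathbb C^n$ is a bounded domain, $d(z)$ is the distance from $z$ to $\partial\Omega$,
and $\B=\B(0,1)$ is the unit ball. The squeezing function assigns to $z\in\Omega$ the supremum $S(z)\in(0,1]$
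of those $r>0$ for which some injective holomorphic map $f:\Omega\to\B$ has $f(z)=0$ and
$f(\Omega)\supset\B(0,r)$. Its basic properties are developed in \cite{DGZ}.

Forn\ae ss and Wold \cite{FW} bounded $S$ from below.

\begin{theorem}
If $\Omega$ is strongly pseudoconvex and $\partial\Omega$ is of class $\mathcal C^4$, then $S\geq 1-Cd$ on
$\Omega$ for some constant $C$.
\end{theorem}

Diederich, Forn\ae ss and Wold \cite{DFW} then showed that only the ball admits a faster rate.
Our purpose is to give a simpler proof of their result.

\begin{theorem}\label{main}
Assume that $\partial\Omega$ is of class $\mathcal C^2$. Then either $\Omega$ is biholomorphic to $\B$, or there
is a $c>0$ such that $S(z)\leq 1-cd(z)$ for all $z\in\Omega$.
\end{theorem}

The proof in \cite{DFW} fixes a base point $a\in\Omega$, bounds the Kobayashi distance from $a$ to points near the
boundary, and deduces that $S(a)=1$. A theorem of \cite{DGZ} then identifies $\Omega$ with the ball.
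The shortest earlier proof known to us is that of Nikolov and Verma \cite[Proposition 8]{NV}, which also
covers Dini-smooth boundary points, a case not treated here. It compares $S$ with Fridman's invariant, and then
quotes the Kobayashi distance estimate of \cite{NA} and Fridman's characterization of the ball \cite{Fr}.
Deng and Zhang \cite{DZ} argue similarly for $\mathcal C^2$ boundary points.

Each of these proofs has to travel from a fixed interior point to the boundary. We let the base point move
instead. Given $p$, we take as base point the center $q$ of an interior tangent ball containing $p$.
The Schwarz lemma on that one ball shows that $(1-S)/d$ is at most twice as large at $q$ as at $p$.
The centers stay in a compact set, which is all that Montel's theorem requires.
Thus the Kobayashi distance, Fridman's invariant, extremal maps and the continuity of $S$ are not needed,
and the proof uses nothing from the papers just mentioned.

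The individual devices are not new. Recentering an embedding by an automorphism of $\B$ is taken from \cite{DFW};
in \cite{RY} it is used to bound the difference $|S(p)-S(q)|$. Interior tangent discs appear in \cite{DZ}
in the estimate of the Kobayashi distance. Lemma \ref{limit} is the standard normal families argument,
as in \cite[Theorem 2.1]{DGZ} and \cite{DZ}, and we prove it in full.

Section 2 contains the proof of Theorem \ref{main}. Section 3, which the proof does not depend on,
shows that the factor two is optimal.

\section{Proof of the Theorem}

If no constant $c$ as in Theorem \ref{main} exists, then $(1-S)/d$ has infimum zero on $\Omega$.
So we must prove the following.

\begin{theorem}\label{seq}
Assume that $\partial\Omega$ is of class $\mathcal C^2$ and that $(1-S(p_i))/d(p_i)\to0$ for some sequence
$p_i\in\Omega$. Then $\Omega$ is biholomorphic to $\B$.
\end{theorem}

Recall \cite[Theorem 2.2.2]{Ru} that for each $b\in\B$ there is an automorphism $\varphi_b=\varphi_b^{-1}$ of $\B$
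which interchanges $0$ and $b$ and satisfies
\begin{equation}\label{aut}
1-\|\varphi_b(w)\|^2=\frac{(1-\|b\|^2)(1-\|w\|^2)}{|1-\langle w,b\rangle|^2}\geq(1-\|b\|)(1-\|w\|).
\end{equation}
The inequality holds because $|1-\langle w,b\rangle|$ is at most $1+\|b\|$ and also at most $1+\|w\|$.

\begin{lemma}\label{inward}
If $p,q\in\Omega$ and $d(q)=d(p)+\|p-q\|$, then
$$
\frac{1-S(q)}{d(q)}\leq 2\,\frac{1-S(p)}{d(p)}.
$$
\end{lemma}

\begin{proof}
Let $f:\Omega\to\B$ be injective and holomorphic, with $f(p)=0$ and $f(\Omega)\supset\B(0,r)$.
Put $b=f(q)$ and $g=\varphi_b\circ f$, so that $g(q)=0$ and $g(p)=b$.
The Schwarz lemma for $g$ on the ball $\B(q,d(q))\subset\Omega$ gives
$$
\|b\|\leq\frac{\|p-q\|}{d(q)}=1-\frac{d(p)}{d(q)}.
$$
If $g$ omits a point $w\in\B$, then $f$ omits $\varphi_b(w)$, so $\|\varphi_b(w)\|\geq r$. By \eqref{aut},
$$
2(1-r)\geq 1-\|\varphi_b(w)\|^2\geq\frac{d(p)}{d(q)}\,(1-\|w\|).
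$$
Hence $g(\Omega)$ contains every $w$ with $\|w\|<1-2(1-r)d(q)/d(p)$, and so
$1-S(q)\leq 2(1-r)d(q)/d(p)$. Now let $r\to S(p)$.
\end{proof}

\begin{lemma}\label{limit}
Assume that $\Omega$ is the interior of $\overline\Omega$. If $q_i\to q\in\Omega$ and $S(q_i)\to1$, then
$\Omega$ is biholomorphic to $\B$.
\end{lemma}

\begin{proof}
Choose injective holomorphic maps $g_i:\Omega\to\B$ with $g_i(q_i)=0$ and $g_i(\Omega)\supset\B(0,r_i)$, where
$r_i\to1$. Injective holomorphic maps between domains in $\mathbb C^n$ have zero-free Jacobians
\cite[Theorem 15.1.8]{Ru}. So $h_i(w)=g_i^{-1}(r_iw)$ is a holomorphic map $\B\to\Omega$, and $\det h_i'$ has no zeros.
By Montel's theorem we may assume that $g_i\to g:\Omega\to\overline\B$ and $h_i\to h:\B\to\overline\Omega$
locally uniformly. Since $g_i(h_i(w))=r_iw$,
\begin{equation}\label{inv}
g(h(w))=w\quad\text{whenever } h(w)\in\Omega.
\end{equation}
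This applies near $w=0$, because $h(0)=q$. Hence $g(q)=0$ and $\det h'(0)\neq0$.

By the maximum principle, $g(\Omega)\subset\B$. By Hurwitz's theorem, $\det h'$ has no zeros, so $h(\B)$ is an
open subset of $\overline\Omega$ and therefore lies in $\Omega$. Now \eqref{inv} says that $g\circ h$ is the identity
on $\B$. It follows that $h\circ g$ is the identity on the open set $h(\B)$, and hence on all of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seq}]
Since $\partial\Omega$ is compact and of class $\mathcal C^2$, the domain is the interior of its closure, and there
is a $\rho>0$ such that every boundary point has a tangent ball of radius $\rho$ contained in $\Omega$.
If $d(p_i)<\rho$, let $q_i$ be the center of this ball at a boundary point nearest to $p_i$; then $p_i$ lies on
the radius ending at that point. If $d(p_i)\geq\rho$, let $q_i=p_i$. In both cases
$$
d(q_i)=d(p_i)+\|p_i-q_i\|\geq\rho.
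$$
As $d$ is bounded, Lemma \ref{inward} gives $S(q_i)\to1$. As $\{z\in\Omega: d(z)\geq\rho\}$ is compact,
a subsequence of the $q_i$ converges in $\Omega$, and Lemma \ref{limit} applies.
\end{proof}

\section{An example}

Lemma \ref{inward} holds on every bounded domain, and in this generality its constant cannot be lowered.
Let $e=(1,0,\dots,0)$, $0<t<1$ and $\Omega=\B\setminus\{-te\}$. The squeezing function of $\B\setminus\{0\}$ is
$\|z\|$ by \cite[Corollary 7.3]{DGZ}, so biholomorphic invariance gives $S(z)=\|\varphi_{-te}(z)\|$ on $\Omega$.
Put $x_0=(1-t)/2$. For $x_0\leq x<1$ we find
$$
d(xe)=1-x,\qquad S(xe)=\frac{x+t}{1+tx},\qquad \frac{1-S(xe)}{d(xe)}=\frac{1-t}{1+tx}.
$$
The points $p=xe$ and $q=x_0e$ satisfy the hypothesis of the lemma. The value of $(1-S)/d$ at $q$ is
$(1+tx)/(1+tx_0)$ times its value at $p$, and this factor tends to $2$ as $x,t\to1$.

\end{document}
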